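\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{definition}
\newtheorem{them}{Theorem}
\newtheorem{prop}{Proposition}

\title{A Short Proof of the Monotonicity of the Feasible Payoff Set of OLG Repeated Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Morooka that the stationary feasible payoff set of an overlapping generations repeated game shrinks as players become more patient. First, we describe the set by a cycle of continuation values. Second, we observe that, by convexity, a cycle that is admissible at one discount factor is admissible at every lower one. The same description recovers their closed form for the set and their criterion for strict monotonicity. It also shows that the set grows when any single overlap is lengthened.
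\end{abstract}

\section{Introduction}

In an overlapping generations (OLG) repeated game, each of $n$ roles is filled by a succession of finitely-lived players, and one player is replaced every $T$ periods. The young and the old give different weights to the current period, so they can gain from trading payoffs over time even with a common discount factor $\delta$. \citet{KM} determine how these gains vary with the parameters. They show that the stationary feasible payoff set depends on $(\delta,T)$ only through $\Delta=\delta^T$ (their Theorem~1) and that it is decreasing in $\Delta$ (their Theorem~2).

In this paper, we prove both theorems in full, using only geometric series and the convexity of the set $V$ of one-shot feasible payoffs.

First, we characterize the feasible payoffs recursively. When play is stationary, a player's average payoff over her life equals the average over the infinite future that begins at her birth. It follows that the feasible payoffs are the vectors $(y^1_1,\dots,y^n_n)$ for which
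\[
y^k\in V \quad\text{and}\quad y^k\in(1-\Delta)V+\Delta y^{k+1}\qquad (k \bmod n).
\]

Second, we read the monotonicity off this condition. The set $(1-\Delta)V+\Delta y^{k+1}$ is a copy of $V$ shrunk toward one of its own points. A lower $\Delta$ shrinks it less, and so relaxes the condition. This argument treats each overlap separately. It therefore also compares games with different overlapping structures, whereas \citet{KM} hold the structure fixed.

\medskip
\noindent\textbf{Related Literature}

\citet{Kandori} and \citet{Smith} prove folk theorems for OLG repeated games, and \citet{LP} study intertemporal trade between infinitely-lived players with different discount factors. The closest work is \citet{KM}, which contains the only earlier proof of the monotonicity that we know of. That proof maximizes a weighted sum of payoffs and derives $n-1$ inequalities that every maximizer satisfies. It then finds polynomial multipliers that combine them into the derivative with respect to $\Delta$, and concludes by showing that the maximum is piecewise differentiable. Our proof replaces these steps with the single inclusion \eqref{eq:key}. We retain two of their ideas: averaging play within an overlap, and, for strictness, perturbing a constant path in one overlap.

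Splitting a value into a current payoff and a continuation value is the method of \citet{APS}, who also use convexity to obtain monotonicity in the discount factor. They keep the current action and adjust the continuation values, which shows that equilibrium payoffs survive a rise in the discount factor. We keep the continuation values and adjust the current payoff, which gives an inclusion in the opposite direction. A related smoothing property appears in \citet{CGHST}: bounds on the continuation payoffs of a fixed path persist at higher discount factors. Our proofs do not rely on any result of these papers.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:char} gives the characterization, and Section~\ref{sec:cs} deduces the comparative statics. Section~\ref{sec:ex} works through an example, Section~\ref{sec:ext} allows unequal overlaps, and Section~\ref{sec:con} concludes. The appendix contains the proofs of strictness and of the extension, neither of which is needed for the two main theorems.

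\section{Model}
\label{sec:model}

The model is that of \citet{KM}.

\subsection{Stage Game}

Let $N=\{1,\dots,n\}$ be the set of players, with $n\ge2$. Let $A$ be the finite set of action profiles and $u:A\to\mathbb{R}^n$ the payoff function. Writing $\co$ for the convex hull, put
\[
V:=\co u(A),\qquad F^*:=\prod_{i\in N}\Big[\min_{a\in A}u_i(a),\ \max_{a\in A}u_i(a)\Big].
\]

\subsection{OLG Repeated Game}

Fix $\delta\in(0,1]$ and $T\in\mathbb{N}=\{1,2,\dots\}$, and let $\Delta:=\delta^T$. Time is divided into \emph{overlaps} of $T$ periods. A new player enters role $i$ at the start of overlaps $i,\,i+n,\,i+2n,\dots$, and stays for $n$ overlaps. The payoffs of the initial players who fill a role before its first entry are not counted.

A path $\mathbf{a}=(a(t))_{t\ge1}$ of action profiles is \emph{stationary} if $a(t+nT)=a(t)$ for all $t$. Every generation in role $i$ then receives
\begin{equation}
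\label{eq:U}
U_i(\mathbf{a}):=\frac{\sum_{t=1}^{nT}\delta^{t-1}u_i\big(a((i-1)T+t)\big)}{\sum_{t=1}^{nT}\delta^{t-1}}.
\end{equation}
Public randomization is available, and the \emph{feasible payoff set} is
\[
F(\delta,T):=\co\{U(\mathbf{a}):\mathbf{a}\text{ is stationary}\}.
\]

\section{A Recursive Characterization of the Feasible Payoff Set}
\label{sec:char}

We describe $F(\delta,T)$ in two ways. Superscripts that index overlaps are read modulo $n$.

The first description is that of \citet{KM}. A stationary path is \emph{stable} if it is constant within each overlap. For $x=(x^1,\dots,x^n)\in V^n$, let
\[
v_i(x):=\frac{\sum_{j=0}^{n-1}\Delta^j x_i^{i+j}}{\sum_{j=0}^{n-1}\Delta^j},\qquad i\in N.
\]
By \eqref{eq:U}, the stable path that plays $a^k$ in overlap $k$ yields $v(u(a^1),\dots,u(a^n))$. Let $S(\Delta)$ be the convex hull of these payoffs. Since $v$ is linear and $V^n=\co(u(A)^n)$,
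\[
S(\Delta)=v(V^n).
\]

For the second description, call $(y^1,\dots,y^n)\in V^n$ a \emph{$\Delta$-cycle} if
\begin{equation}
\label{eq:cycle}
y^k\in(1-\Delta)V+\Delta y^{k+1}\qquad\text{for } k=1,\dots,n.
\end{equation}
Its \emph{diagonal} is the vector $(y^1_1,\dots,y^n_n)$. Let $C(\Delta)$ be the set of diagonals of $\Delta$-cycles. This set is convex because $V$ is.

\begin{them}
\label{thm:char}
For all $\delta\in(0,1]$ and $T\in\mathbb{N}$,
\[
F(\delta,T)=C(\Delta)=S(\Delta).
\]
\end{them}

The equality of the outer sets is Theorem~1 of \citet{KM}. To interpret the middle set, regard each role as a single infinitely-lived player. Then $y^k$ lists these players' continuation values at the start of overlap $k$, and its $k$-th coordinate is the payoff of the player who enters at that date.

\begin{proof}
If $\delta=1$, all three sets equal $V$. Indeed, $U(\mathbf{a})$ and $v(x)$ are then averages of points of $V$, constant paths yield all of $u(A)$, and the $1$-cycles are the constant elements of $V^n$. So let $\delta<1$. We show that $F(\delta,T)\subseteq C(\Delta)\subseteq S(\Delta)\subseteq F(\delta,T)$.

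Given a stationary path $\mathbf{a}$, define
\[
y^k:=(1-\delta)\sum_{t=1}^{\infty}\delta^{t-1}u\big(a((k-1)T+t)\big)\in V .
\]
By stationarity, $y^{n+1}=y^1$, and each block of $nT$ terms is $\delta^{nT}$ times the preceding block. Summing over blocks gives $y^i_i=U_i(\mathbf{a})$. The first $T$ terms of $y^k$ have total weight $1-\Delta$, and the remaining terms add up to $\Delta y^{k+1}$, so \eqref{eq:cycle} holds. Thus $U(\mathbf{a})\in C(\Delta)$, and the first inclusion follows by convexity.

Given a $\Delta$-cycle, write $y^k=(1-\Delta)x^k+\Delta y^{k+1}$ with $x^k\in V$. Applying this equation $n$ times gives
\begin{equation}
\label{eq:unroll}
(1-\Delta^n)\,y^k=(1-\Delta)\sum_{j=0}^{n-1}\Delta^jx^{k+j}.
\end{equation}
Hence the diagonal is $v(x)\in S(\Delta)$, which is the second inclusion. The third holds because stable paths are stationary.
\end{proof}

\section{Comparative Statics of the Feasible Payoff Set}
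\label{sec:cs}

\subsection{Monotonicity}

We now prove the main result.

\begin{them}[{\citealp[Theorem~2]{KM}}]
\label{thm:mono}
Let $\delta,\delta'\in(0,1]$ and $T,T'\in\mathbb{N}$ satisfy $\delta^T\le(\delta')^{T'}$. Then
\[
F(\delta',T')\subseteq F(\delta,T).
\]
In particular, $F(\delta,T)$ is non-increasing in $\delta$ and non-decreasing in $T$.
\end{them}

\begin{proof}
Let $\Delta':=(\delta')^{T'}$, so that $\Delta\le\Delta'\le1$. Since $V$ is convex, every $w\in V$ satisfies
\begin{equation}
\label{eq:key}
(1-\Delta')V+\Delta'w=\big[(1-\Delta')V+(\Delta'-\Delta)w\big]+\Delta w\subseteq(1-\Delta)V+\Delta w.
\end{equation}
Taking $w=y^{k+1}$ shows that every $\Delta'$-cycle is a $\Delta$-cycle. Hence $C(\Delta')\subseteq C(\Delta)$, and Theorem~\ref{thm:char} gives the result.
\end{proof}

The proof tells less patient players how to reproduce the payoffs of more patient ones. If $\Delta<\Delta'$, then in overlap $k$ they keep the original average payoff with probability $\frac{1-\Delta'}{1-\Delta}$. Otherwise they play a lottery whose expected payoff is the continuation value $y^{k+1}$.

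\subsection{Strict Monotonicity}

The same construction determines when the inclusion is strict.

\begin{prop}[{\citealp[Proposition~1]{KM}}]
\label{prop:strict}
If $V=F^*$, then $F(\delta,T)=V$ for all $\delta$ and $T$. If $V\ne F^*$, then $F(\delta',T')\subsetneq F(\delta,T)$ whenever $\delta^T<(\delta')^{T'}$.
\end{prop}

The lottery just described mixes the payoffs of all overlaps, so it can produce an extreme point only if those payoffs coincide. If the two feasible sets are equal, they therefore both equal $V$. There are then no gains from trade over time, and this forces $V=F^*$. Appendix~\ref{app:strict} gives the proof.

\section{Example}
\label{sec:ex}

Take the Prisoners' Dilemma used by \citet{KM}, in which $CC$, $DC$, $CD$ and $DD$ pay $(1,1)$, $(2,-1)$, $(-1,2)$ and $(0,0)$. Let $\Delta'=1/3$, and let the young player defect while the old player cooperates. The resulting cycle is
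\[
y^1=\big(\tfrac54,-\tfrac14\big),\qquad y^2=\big(-\tfrac14,\tfrac54\big).
\]
Its diagonal $(\frac54,\frac54)$ lies outside $V$.

At $\Delta=1/5$, the same cycle satisfies $y^k=(1-\Delta)x^k+\Delta y^{k+1}$ with $x^1=(\frac{13}{8},-\frac58)$ and $x^2=(-\frac58,\frac{13}{8})$. The players obtain these payoffs by following the original path with probability $7/8$ in each overlap and exchanging their actions otherwise.

\section{Extension}
\label{sec:ext}

Now let the overlaps have lengths $\mathbf{L}=(L_1,\dots,L_n)\in\mathbb{N}^n$, repeated cyclically. Put
\[
b_k:=L_1+\dots+L_{k-1},\qquad \bar L:=L_1+\dots+L_n,\qquad \Delta_k:=\delta^{L_k}.
\]
Define stationary paths, payoffs and the feasible set $F(\delta,\mathbf{L})$ as in Section~\ref{sec:model}, with $\bar L$ in place of $nT$ and $b_i$ in place of $(i-1)T$.

\begin{them}
\label{thm:ext}
Let $\delta,\delta'\in(0,1]$ and $\mathbf{L},\mathbf{L}'\in\mathbb{N}^n$.
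\begin{enumerate}
\item $F(\delta,\mathbf{L})$ is the convex hull of the payoffs of stable paths. It is also the set of diagonals of those $y\in V^n$ that satisfy $y^k\in(1-\Delta_k)V+\Delta_ky^{k+1}$ for all $k$.
\item If $\delta^{L_k}\le(\delta')^{L'_k}$ for all $k$, then $F(\delta',\mathbf{L}')\subseteq F(\delta,\mathbf{L})$.
\item If, in addition, at least one of these inequalities is strict, then the inclusion is strict if and only if $V\ne F^*$.
\end{enumerate}
\end{them}

Theorems~3 and~4 of \citet{KM} are parts 1 and 2 for proportional lengths, $\mathbf{L}=T\mathbf{M}$ and $\mathbf{L}'=T'\mathbf{M}$ with $\mathbf{M}\in\mathbb{N}^n$. Theorem~\ref{thm:ext} does not require proportionality. For instance, if $\delta<1$ and $V\ne F^*$, adding one period to any one of the $n$ overlaps strictly enlarges the feasible set.

\section{Conclusion}
\label{sec:con}

Stationary feasible payoffs are the diagonals of cycles of continuation values, subject to one constraint for each overlap. Lowering the discount factor relaxes all of these constraints, and lengthening an overlap relaxes one of them. The argument concerns feasibility alone. The lotteries it introduces need not respect players' incentives, so a comparison of equilibrium payoffs would require a further argument.

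\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:strict}}
\label{app:strict}

\begin{proof}
Constant paths give $V\subseteq F(\delta,T)$, and \eqref{eq:U} gives $F(\delta,T)\subseteq F^*$. This proves the first claim. For the second, suppose that $\Delta<\Delta':=(\delta')^{T'}$ and that $F:=F(\delta,T)$ equals $F(\delta',T')$. By Theorem~\ref{thm:mono}, it suffices to deduce that $V=F^*$.

Write $v(x)=\sum_kD_kx^k$, where $D_k$ is the diagonal matrix whose $i$-th entry is $\Delta^{(k-i)\bmod n}/\sum_{j=0}^{n-1}\Delta^j$. By Theorem~\ref{thm:char}, and because $0<\Delta<1$:
\begin{itemize}
\item[(a)] $F=\sum_kD_kV$ and $\sum_kD_k=I$;
\item[(b)] the diagonal entries of $D_k$ are positive, and the $k$-th, denoted $d_k$, is strictly the largest.
\end{itemize}

\emph{Step 1: $F=V$.} Let $z$ be an extreme point of the polytope $F$. It is the diagonal of some $\Delta'$-cycle $y$. By \eqref{eq:key}, we can write $y^k=(1-\Delta)x^k+\Delta y^{k+1}$, where $x^k$ is a convex combination of $y^{k+1}$ and a point of $V$, with weight $\frac{\Delta'-\Delta}{1-\Delta}>0$ on $y^{k+1}$. By \eqref{eq:unroll}, $z=\sum_kD_kx^k$.

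Fix one index $k$. If $x^k$ were the midpoint of two distinct points of $V$, then by (a) and the invertibility of $D_k$, $z$ would be the midpoint of two distinct points of $F$. So $x^k$ is extreme in $V$. Since it puts positive weight on $y^{k+1}\in V$, it equals $y^{k+1}$. By \eqref{eq:unroll}, this extreme point $y^{k+1}$ is a convex combination of $x^1,\dots,x^n$ with all weights positive. Hence $x^1=\dots=x^n$, and $z=x^1\in V$. Thus $F=V$.

\emph{Step 2: $V=F^*$.} Fix $\lambda\in\{-1,1\}^n$, and let $z$ maximize $\lambda\cdot z$ over $V$. Then $\lambda$ belongs to the closed cone
\[
K:=\{\mu\in\mathbb{R}^n:\mu\cdot(w-z)\le0\text{ for all }w\in V\}.
\]
For each $k$ and each $w\in V$, (a) and Step~1 give $z+D_k(w-z)\in F=V$. So every $\mu\in K$ satisfies $(D_k\mu)\cdot(w-z)=\mu\cdot D_k(w-z)\le0$, that is, $D_kK\subseteq K$. By (b), $K$ then contains
\[
\lim_{m\to\infty}(D_k/d_k)^m\lambda=\lambda_ke_k,
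\]
where $e_k$ is the $k$-th unit vector. Therefore $z_k=\max_au_k(a)$ if $\lambda_k=1$, and $z_k=\min_au_k(a)$ if $\lambda_k=-1$. Since $\lambda$ was arbitrary, $V$ contains every corner of $F^*$, so $V=F^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

\begin{proof}
\emph{Part 1.} If $\delta=1$, all three sets equal $V$, as before. Let $\delta<1$. For a stationary path $\mathbf{a}$, put
\[
y^k:=(1-\delta)\sum_{t=1}^\infty\delta^{t-1}u\big(a(b_k+t)\big)\in V.
\]
Stationarity gives $y^{n+1}=y^1$ and $y^i_i=U_i(\mathbf{a})$. Splitting off the first $L_k$ terms gives $y^k\in(1-\Delta_k)V+\Delta_ky^{k+1}$. The set of diagonals is convex, so it contains $F(\delta,\mathbf{L})$.

Conversely, suppose that $y^k=(1-\Delta_k)x^k+\Delta_ky^{k+1}$ with $x^k\in V$ for all $k$. Applying this equation $n$ times gives
\begin{equation}
\label{eq:unroll2}
y^i=\sum_{k=1}^np_{ik}x^k,\qquad p_{ik}:=\frac{\delta^{(b_k-b_i)\bmod\bar L}\,(1-\Delta_k)}{1-\delta^{\bar L}}.
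\end{equation}
Here $p_{ik}$ is the total weight that $U_i$ gives to overlap $k$. In particular, $\sum_kp_{ik}=1$. With $D_k:=\diag(p_{1k},\dots,p_{nk})$, the diagonal of $y$ is $\sum_kD_kx^k$, and a stable path yields $\sum_kD_ku(a^k)$. So every diagonal lies in $\sum_kD_kV$. This set is the convex hull of the stable payoffs, which is contained in $F(\delta,\mathbf{L})$.

\emph{Part 2.} For each $k$, apply \eqref{eq:key} with $w=y^{k+1}$ to the pair $\Delta_k\le\Delta'_k:=(\delta')^{L'_k}$, and use part~1.

\emph{Part 3.} Both feasible sets lie between $V$ and $F^*$, so they are equal if $V=F^*$. Conversely, suppose that they are equal and that $\Delta_k<\Delta'_k$ for some $k$. Then $\delta<1$, and the matrices from part~1 satisfy (a) and (b) of Appendix~\ref{app:strict} with $F=F(\delta,\mathbf{L})$. Step~1 there needs positive weight on $y^{k+1}$ for only one index $k$, so it applies with this $k$ and with \eqref{eq:unroll2} in place of \eqref{eq:unroll}. Step~2 uses only (a), (b) and $F=V$. Hence $V=F^*$.
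\end{proof}

\end{document}
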